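\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rr}{\mathsf{R}}
\newcommand{\bb}{\mathsf{B}}

\begin{document}
\title{The Twelve Long Colour Patterns Found in Every Dense 2-Coloured Cyclic Group of Prime Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a word in the letters $\rr$ and $\bb$ findable if it can be read along an arithmetic progression in every red-blue colouring of $\Z/p\Z$ in which both colours are dense, for all large primes $p$. Mandache studied this notion for the words $\rr^a\bb^b$. We determine all findable words, with finitely many exceptions. For large $n$, exactly twelve of the $2^n$ words of length $n$ are findable. Up to reversal and exchange of the colours, they are $\bb^n$, $\rr\bb^{n-1}$, $\rr\rr\bb^{n-2}$ and $\rr\bb^{n-2}\rr$. Each appears on a positive proportion of all progressions.

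The answer is the same if the densities of the colours are prescribed, for instance if both are $1/2$. With three or more colours, only the constant long words are forced.
\end{abstract}

\section{Introduction}

Szemer\'edi's theorem \cite{sz}, combined with the averaging argument of Varnavides \cite{var}, gives the following.

\begin{theorem}\label{szem}
For every $n$ and $\delta>0$ there is a $c>0$ such that, for all large primes $p$, every subset of $\Z/p\Z$ of size at least $\delta p$ contains at least $cp^2$ arithmetic progressions of length $n$.
\end{theorem}

Colour the subset blue and its complement red. The theorem says that the word $\bb\bb\dots\bb$ can be read along a progression. If the red set is dense as well, which other words are we sure to see?

Let $w=w_0w_1\dots w_{n-1}$ be a word in the letters $\rr$ and $\bb$. In a coloured abelian group, a \emph{$w$-AP} is a pair $(x,d)$ with $d\ne0$ such that $x+jd$ has colour $w_j$ for each $j$. If there is one, we say that $w$ \emph{occurs}. Throughout, $p$ is prime. We say that $w$ is
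\begin{itemize}
\item \emph{findable} if, for every $\delta>0$ and all large $p$, it occurs in every colouring of $\Z/p\Z$ in which both colours have density at least $\delta$;
\item \emph{abundant} if, moreover, all these colourings have at least $cp^2$ $w$-APs, where $c=c(w,\delta)>0$;
\item \emph{avoidable at density $\alpha$} if for all large $p$ there is a colouring of $\Z/p\Z$, with red density $\alpha+o(1)$, in which $w$ does not occur.
\end{itemize}

Findability was introduced by Mandache \cite{man} for the words $\rr^a\bb^b$. He proved that $\rr\rr\bb^k$ is findable for all $k$, and that $\rr^{14}\bb^{14}$ and $\rr^3\bb^{30000}$ are not. His colouring for the last word has red density $2/95$, and he asked whether some $\rr^3\bb^k$ can be avoided at density close to $1/2$.

We treat all words and all densities. For $n\ge5$, let $\W_n$ be the set of twelve words obtained from
\[ \bb^n,\qquad \rr\bb^{n-1},\qquad \rr\rr\bb^{n-2},\qquad \rr\bb^{n-2}\rr \]
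by reversing and by exchanging the letters.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] Every word in $\W_n$ is abundant.
\item[(ii)] For each $\alpha\in(0,1)$ there is an $n_0(\alpha)$ such that, for $n\ge n_0(\alpha)$, every word of length $n$ outside $\W_n$ is avoidable at density $\alpha$.
\end{enumerate}
\end{theorem}

In particular, Mandache's question has a positive answer. Part (i) contains a new infinite family of unavoidable patterns: there is always a blue progression of any prescribed length which is stopped by a red point at \emph{both} ends. Part (ii) says that there are no further families to discover. For words in which one colour is rare, we have a complete answer at every length.

\begin{theorem}\label{two}
Suppose that one of the two letters is used at most twice in $w$. If the positions of each letter form an arithmetic progression, then $w$ is abundant. Otherwise $w$ is not findable.
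\end{theorem}

We also deduce two corollaries. The first, which uses Mandache's two examples, gives an explicit range. The second shows that, for long progressions and at least three colours, Szemer\'edi's theorem tells the whole story. Short progressions behave differently, as the rainbow theorem of Jungi\'c and Radoi\v{c}i\'c \cite{jr} illustrates.

\begin{corollary}\label{explicit}
For $n\ge30013$, the findable words of length $n$ are exactly those in $\W_n$.
\end{corollary}

\begin{corollary}\label{many}
Let $r\ge3$ and let $\alpha_1,\dots,\alpha_r>0$ have sum $1$. Every sufficiently long non-constant word in $r$ letters can be avoided, for all large $p$, by an $r$-colouring of $\Z/p\Z$ with densities $\alpha_i+o(1)$.
\end{corollary}

The positive results come from a topological criterion. An \emph{open colouring} of a compact abelian group $U$ is a pair of disjoint non-empty open sets $U_\rr,U_\bb$ whose union has full Haar measure. The remaining points are left uncoloured.

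\begin{theorem}\label{criterion}
A non-constant word is abundant if and only if it occurs in every open colouring of every connected compact metrizable abelian group.
\end{theorem}

Thus neither higher-order Fourier structure nor boundaries of positive measure can help in suppressing a word, however long it is. The proof uses the structure theory of Host and Kra \cite{hk}. The principle that omitting an induced pattern forces a $\{0,1\}$-valued limit is familiar from graph limits \cite{ls}. Null boundaries arise similarly for sets of bounded VC-dimension \cite{cpt}. Other induced arithmetic patterns are studied, from the viewpoint of removal lemmas, in \cite{afz,ftz}.

Theorem~\ref{criterion} is proved in Section~\ref{compact}. Theorem~\ref{two} and Theorem~\ref{main}(i) are proved in Section~\ref{finding}. Sections~\ref{runs} and~\ref{rest} contain the constructions, which are elementary.

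We end the introduction with some simple observations. By a \emph{subword} of $w$ we mean the word read along an arithmetic progression of positions, in either direction. Findability and abundance pass to subwords. If a subword of $w$ is avoidable at density $\alpha$, then so is $w$. Exchanging the letters replaces $\alpha$ by $1-\alpha$. We use Dirichlet's theorem in the following form: for every $\theta\in\R/\Z$ and positive integer $Q$, there is a positive integer $q\le Q$ with $\|q\theta\|<1/Q$.

\section{Passing to a compact group}\label{compact}

Suppose that a word is not abundant. We first take a limit of the offending colourings, obtaining a measure-preserving system. We then find a connected compact group acting on a factor of this system, and restrict the colouring to an orbit. Finally we show that the resulting measurable colouring agrees almost everywhere with an open one.

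\subsection{Tools from ergodic theory}

Let $(X,\mu,T)$ be an ergodic invertible system on a standard probability space. For bounded measurable functions $f_j$, put
\[ \Lambda(f_0,\dots,f_{n-1})=\lim_{M\to\infty}\frac1M\sum_{m=1}^M\int\prod_{j=0}^{n-1}f_j(T^{jm}x)\,d\mu(x). \]
The limit exists by \cite{hk}. We use four known results. The first is due to Furstenberg \cite{fur}. The next two are due to Host and Kra; see \cite{hk}, especially Sections 6, 9 and 10, or \cite{hkbook}. The last follows from Ziegler's limit formula \cite{zie}; for nilsystems that need not be connected, see \cite{bhk} or \cite[Chapter 15]{hkbook}.

\begin{enumerate}
\item[(E1)] If $\mu(C)>0$, then $\Lambda(1_C,\dots,1_C)>0$.
\item[(E2)] There are factors $Z_0\subset Z_1\subset\cdots$, with $Z_0$ trivial and $Z_1$ the Kronecker factor, such that $Z_s$ is an inverse limit of ergodic $s$-step nilsystems and contains every factor which is an $s$-step nilsystem. The value of $\Lambda$ is unchanged if each $f_j$ is replaced by $\mathbb{E}(f_j\mid Z_n)$.
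\item[(E3)] For $s\ge2$, the system $Z_s$ is an extension of $Z_{s-1}$ by a connected compact metrizable abelian group $U$. That is, $Z_s=Z_{s-1}\times U$ with the product measure, and $T(z,v)=(Tz,v+\rho(z))$ for some measurable $\rho$.
\item[(E4)] Let $Y=G/\Gamma$ be an ergodic nilsystem. Assume, as one always may, that $G$ is generated by its identity component and the element defining $T$. For functions on $Y$, $\Lambda$ is given by integration against the Haar measure of the Hall--Petresco nilmanifold in $Y^n$. This measure is invariant under $(y_j)_j\mapsto(g^jy_j)_j$ for every $g\in G$.
\end{enumerate}

Applying (E1) to the sets $\{\min_jf_j\ge\varepsilon\}$, we see that for non-negative functions
\begin{equation}\label{diag}
\Lambda(f_0,\dots,f_{n-1})=0\quad\Longrightarrow\quad \prod_jf_j=0\text{ almost everywhere.}
\end{equation}
In the setting of (E3), write $V_u(z,v)=(z,v+u)$. These maps commute with $T$, and the functions invariant under all of them are the $Z_{s-1}$-measurable ones.

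\begin{lemma}\label{vertical}
Let $s\ge2$, let $u\in U$, and let $f_0,\dots,f_{n-1}$ be bounded functions on $Z_s$. Then
\begin{equation}\label{inv}
\Lambda(f_0,f_1\circ V_u,\dots,f_{n-1}\circ V_{(n-1)u})=\Lambda(f_0,f_1,\dots,f_{n-1}).
\end{equation}
\end{lemma}

\begin{proof}
By (E2) and approximation in $L^2$, we may assume that all the $f_j$ come from one $s$-step nilsystem factor $Y=G/\Gamma$, normalised as in (E4). The $s$th term $G_s$ of the lower central series is central. The compact abelian group $H=G_s/(G_s\cap\Gamma)$ acts freely on $Y$, and the quotient is an $(s-1)$-step nilsystem. By (E2), every $H$-invariant function on $Y$ is therefore $Z_{s-1}$-measurable, and so is invariant under $V_u$.

Say that a function $\psi$ on $Y$ has frequency $\gamma\in\widehat H$ if $\psi(hy)=\gamma(h)\psi(y)$ for all $h\in H$. Using a measurable cross-section, choose for each $\gamma$ a function $\phi_\gamma$ of frequency $\gamma$ and modulus $1$. The function $(\phi_\gamma\circ T)/\phi_\gamma$ is $H$-invariant, hence $V_u$-invariant. Equivalently, $(\phi_\gamma\circ V_u)/\phi_\gamma$ is $T$-invariant, so it is a constant $c(\gamma)$.

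Every function $\psi$ of frequency $\gamma$ is $\phi_\gamma$ times an $H$-invariant function, so $\psi\circ V_u=c(\gamma)\psi$. Taking $\psi=\phi_\gamma\phi_{\gamma'}$ shows that $c$ is a character of $\widehat H$. Hence there is an $h\in H$ with $c(\gamma)=\gamma(h)$ for all $\gamma$. Functions with a frequency span a dense subspace of $L^2(Y)$, so $V_u$ acts on $L^2(Y)$ as translation by $h$. Now apply (E4).
\end{proof}

\subsection{Proof of Theorem~\ref{criterion}}

Fix a non-constant word $w$ of length $n$.

\begin{proposition}\label{measurable}
If $w$ is not abundant, then some connected compact metrizable abelian group $U$ has a partition into measurable sets $C_\rr,C_\bb$ of positive measure for which the $w$-APs form a null subset of $U^2$.
\end{proposition}

\begin{proof}
Along a sequence of primes there are colourings $\chi_p$ with $o(p^2)$ $w$-APs and with red density tending to some $\alpha\in(0,1)$. Let $X=\{\rr,\bb\}^{\Z}$, let $T$ be the shift, and let $A_\rr,A_\bb\subset X$ be the sets of sequences with the indicated letter in position $0$. For uniformly random $x,d\in\Z/p\Z$, the sequence $(\chi_p(x+jd))_{j\in\Z}$ has a shift-invariant law. Let $\mu$ be a weak limit point of these laws.

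For fixed $m\ge1$ and large $p$, the pair $(x,md)$ is uniformly distributed. Hence
\begin{equation}\label{zero}
\mu\Bigl(\bigcap_{j=0}^{n-1}T^{-jm}A_{w_j}\Bigr)=0\qquad\text{for all }m\ge1.
\end{equation}
Similarly, the sets $T^{-j}A_\rr$ are pairwise independent and have measure $\alpha$. So the average below has variance at most $1/M$, and the ergodic theorem gives
\begin{equation}\label{equi}
\frac1M\sum_{j<M}1_{A_\rr}\circ T^{qj}\to\alpha\quad\text{almost everywhere, for all }q\ge1.
\end{equation}
Both (\ref{zero}) and (\ref{equi}) hold for almost every ergodic component of $\mu$. We may therefore assume that $\mu$ is ergodic.

Put $f_j=1_{A_{w_j}}$ and $g=\mathbb{E}(1_{A_\rr}\mid Z_n)$. By (\ref{zero}), $\Lambda(f_0,\dots,f_{n-1})=0$. As $w$ uses both letters, (E2) and (\ref{diag}) give $g(1-g)=0$. It follows that $g=1_{A_\rr}$. Let $s$ be least such that $A_\rr$ is $Z_s$-measurable. Since $\mu(A_\rr)=\alpha$, we have $s\ge1$.

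If $s\ge2$, take $U$ and $V_u$ from (E3). Then (\ref{inv}) holds, and $A_\rr$ is not $U$-invariant, by the minimality of $s$.

If $s=1$, regard $Z_1$ as an ergodic rotation of a compact abelian group. Let $U$ be its identity component, acting by translations $V_u$. Here $\Lambda$ is the integral of $\prod_jf_j(x+jd)$ over $(x,d)\in Z_1^2$, so (\ref{inv}) holds again. The $U$-invariant functions are spanned by characters of finite order, each of which is invariant under some $T^q$. By (\ref{equi}), $1_{A_\rr}-\alpha$ is orthogonal to all of them. So again $A_\rr$ is not $U$-invariant.

In both cases, (\ref{inv}) and (\ref{diag}) show that for all $u,v\in U$,
\[ \prod_jf_j(V_{v+ju}x)=0\qquad\text{for almost every }x\in Z_s. \]
By Fubini's theorem, for almost every $x$ this holds for almost all $(v,u)$. Since $A_\rr$ is not $U$-invariant, there is a positive measure set of $x$ for which $C_\rr=\{v:V_vx\in A_\rr\}$ has measure strictly between $0$ and $1$. Choose an $x$ with both properties.
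\end{proof}

\begin{lemma}\label{closure}
If $U$ has a partition as in Proposition~\ref{measurable}, then it has an open colouring in which $w$ does not occur.
\end{lemma}

\begin{proof}
For measurable $C\subset U$, let $C^*$ be the closed set of points all of whose neighbourhoods meet $C$ in positive measure. Almost every point of $C$ lies in $C^*$. Given measurable sets $D_0,\dots,D_{n-1}$ and an index $i$, the measure of
\[ \{(x,d):x+jd\in D_j\text{ for all }j\} \]
equals the integral over $y\in D_i$ of
\[ h(y)=\int_U\prod_{j\ne i}1_{D_j}\bigl(y+(j-i)u\bigr)\,du. \]
As $U$ is connected, multiplication by a non-zero integer is surjective and preserves Haar measure. Hence
\[ |h(y+t)-h(y)|\le\sum_j\|1_{D_j}(\cdot+t)-1_{D_j}\|_1, \]
and $h$ is continuous. If its integral over $D_i$ is zero, it vanishes on $D_i^*$. So we may replace $D_i$ by $D_i^*$ and the measure remains zero.

Start with $D_j=C_{w_j}$ and make this replacement for each index in turn. We find that the continuous non-negative function
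\[ d\mapsto\int_U\prod_j1_{C_{w_j}^*}(x+jd)\,dx \]
has integral zero. It therefore vanishes at $d=0$, which says that $C_\rr^*\cap C_\bb^*$ is null. Also $C_\rr^*\cup C_\bb^*=U$. Thus $U_\rr=U\setminus C_\bb^*$ and $U_\bb=U\setminus C_\rr^*$ are disjoint open sets, equal to $C_\rr$ and $C_\bb$ up to null sets. The set of $w$-APs of this open colouring is open and null, so it is empty.
\end{proof}

This proves the ``if'' part of Theorem~\ref{criterion}. Conversely, suppose that $w$ does not occur in some open colouring of $U$, and let $\varepsilon>0$. Since $U$ is an inverse limit of tori, $U_\rr$ is within measure $\varepsilon$ of the pullback of a finite union of boxes $D$ in a quotient torus $(\R/\Z)^m$. If we colour $D$ red and its complement blue, the $w$-APs form a Jordan measurable set of measure at most $n\varepsilon$. Choose homomorphisms $\Z/p\Z\to(\R/\Z)^m$ whose images equidistribute as $p\to\infty$; a random choice works. The induced colourings have at most $(n\varepsilon+o(1))p^2$ $w$-APs, and red density within $\varepsilon+o(1)$ of the measure of $U_\rr$. As $\varepsilon$ is arbitrary, $w$ is not abundant. \qed

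\section{Finding $\rr\bb^k\rr$ and the other words with two reds}\label{finding}

We now restrict an open colouring to a dense real or $2$-adic line. On such a line we can locate the patterns directly, next to a maximal interval or ball containing no red point.

\begin{lemma}\label{line}
Let $L$ be $\R$ or $\Q_2$, and take an open colouring of a connected compact metrizable abelian group $U$. There are $z\in U$ and a continuous homomorphism $\phi:L\to U$ such that the sets
\[ L_\rr=\{t:z+\phi(t)\in U_\rr\},\qquad L_\bb=\{t:z+\phi(t)\in U_\bb\} \]
are non-empty and open, and cover almost all of $L$. If $L=\R$, then $L_\rr$ is unbounded in both directions.
\end{lemma}

\begin{proof}
The dual of $U$ is countable and torsion-free, so it embeds in $L$, which has infinite dimension over $\Q$. As $L$ is self-dual, the dual of this embedding is a continuous homomorphism $\phi:L\to U$ with dense image. By Fubini's theorem, for almost every $z$ the uncoloured points of $L$ form a null set. Finally, a closed subsemigroup of a compact group is a subgroup. So when $L=\R$, the image of every half-line is dense.
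\end{proof}

\begin{proposition}\label{abundant}
For every $k\ge1$, the words $\rr\bb^k\rr$ and $\rr\rr\bb^k$ are abundant. So is $\bb\rr\bb\rr\bb$.
\end{proposition}

\begin{proof}
By Theorem~\ref{criterion}, it is enough to find these words in the colourings of $L$ given by Lemma~\ref{line}. In fact it is enough to find a progression whose two intended red terms lie in $L_\rr$, and whose other terms lie in an open set $D$ disjoint from $L_\rr$. This is an open condition on $(x,d)$, and almost every point of $D$ is blue, so almost every nearby progression has the required colours.

First take $L=\R$. Let $D=(a,b)$ be a component of the complement of the closure of $L_\rr$. One exists because $L_\bb$ is open and non-empty, and it is bounded. There are red points arbitrarily close to $a$ on its left, and arbitrarily close to $b$ on its right. Put $\varepsilon=(b-a)/(k+1)$.

For $\rr\bb^k\rr$, choose red points $y\in(a-\varepsilon,a)$ and $y'\in(b,b+\varepsilon)$. The progression of length $k+2$ from $y$ to $y'$ has common difference greater than $\varepsilon$, so all its interior terms lie in $D$.

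For $\rr\rr\bb^k$, choose a red point $y\in(b,b+\varepsilon)$, and then a red point $y'$ with $b<y'<(b+y)/2$. In the progression starting $y,y'$, the next $k$ terms lie in $D$.

Now take $L=\Q_2$. Each ball is the union of two balls of half the radius, which we call siblings. Let $D$ be a maximal ball disjoint from $L_\rr$. Its sibling $D'$ contains a red point $y$. If the half of $D'$ not containing $y$ is disjoint from $L_\rr$, rename that half $D$ and the other half $D'$, and repeat. The process stops, because $L_\rr$ contains a ball around $y$. We end with red points $y,y'$ in different halves of $D'$. With $d=(y'-y)/2$, the points $y-d$, $y+d$ and $y+3d$ all lie in $D$. So $y-d,y,y+d,y',y+3d$ is the required progression.
\end{proof}

Up to exchanging letters, each word in $\W_n$ is a subword of a word in Proposition~\ref{abundant}. This proves Theorem~\ref{main}(i). For Theorem~\ref{two} we also need a necessary condition.

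\begin{lemma}\label{shape}
If $w$ is findable, then the positions of each letter form an arithmetic progression. Up to exchanging letters, the words with this property are $\rr^a\bb^b$, $\rr\bb^k\rr$ and the alternating words.
\end{lemma}

\begin{proof}
Colour the residues of the integers in $[0,\varepsilon p]$ red and the rest blue, where $\varepsilon$ is small in terms of $w$. Let $i_0<\dots<i_r$ be the red positions of $w$, where we may assume $r\ge1$. Take a $w$-AP $(x,d)$, and let $y_0,\dots,y_r\in[0,\varepsilon p]$ represent its red terms.

Write the greatest common divisor of the numbers $i_a-i_0$ as $g=\sum_ac_a(i_a-i_0)$, with integers $c_a$ depending only on $w$. Put $e=\sum_ac_a(y_a-y_0)$, so that $e\equiv gd\pmod p$. The integer $y_a-y_0-e(i_a-i_0)/g$ is divisible by $p$ and has absolute value less than $p$, so it is zero. Hence, for every position $i\equiv i_0\pmod g$ between $i_0$ and $i_r$, the $i$th term is represented by an integer between $y_0$ and $y_r$, and is red. So the red positions form a progression, and by symmetry so do the blue ones.

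Suppose that the positions of one letter form an interval. If it contains neither end of the word, then the positions of the other letter have common difference at least $2$, and so are just the two ends. This gives the first two types. If neither set of positions is an interval, then both have common difference at least $2$, and the word alternates.
\end{proof}

If a word of one of these types uses a letter at most twice then, up to exchanging letters, it is a subword of a word in Proposition~\ref{abundant}. This completes the proof of Theorem~\ref{two}.

\section{Constructions for words with a long run}\label{runs}

A \emph{run} is a sequence of consecutive equal letters. The goal of this section is the following.

\begin{proposition}\label{longrun}
For each $\alpha\in(0,1)$ there is a $K=K(\alpha)\ge5$ such that every word of length $n$ which has a run of length $K$ and is not in $\W_n$ is avoidable at density $\alpha$.
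\end{proposition}

We construct colourings of the real line and then transfer them to $\Z/p\Z$. The \emph{colouring by} a set $E\subset\R$ has $E$ blue and all other real numbers red. We write $|E|$ for Lebesgue measure.

\subsection{From the real line to $\Z/p\Z$}

When the blue set is dense, a long blue progression might wrap around $\Z/p\Z$ many times. We prevent this by also colouring red the multiples of a few large prime powers, which costs very little density.

\begin{lemma}\label{transfer}
For each $\beta\in(0,1)$ there is a $K_0=K_0(\beta)$ with the following property. Let $E\subset[0,1]$ be Jordan measurable with $|E|\ge(1+\beta)/2$. Then there are $\lambda\in(0,1)$ and, for all large $p$, a colouring of $\Z/p\Z$ with blue density $\beta+o(1)$ such that:
\begin{enumerate}
\item[(a)] every blue progression of length $m\ge K_0$ is the reduction of a progression of integers $x_j=x_0+je$, $0\le j<m$, lying in $[0,\lambda p]$;
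\item[(b)] for $-3\le j\le m+2$, the residue of $x_0+je$ is blue if and only if $(x_0+je)/(\lambda p)\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\lambda_0<1$ with $\lambda_0(1+\beta)/2>\beta$, and an integer $Q\ge1/(1-\lambda_0)$. Then choose $h$ so large that the set
\[ S=\{x\in\Z:\ell^h\nmid x\text{ for every prime }\ell\le Q\} \]
has density $\sigma$ satisfying $\sigma\lambda_0(1+\beta)/2\ge\beta$. This set has period $M=\prod_{\ell\le Q}\ell^h$. Take $K_0\ge QM$ with $3/(K_0-1)<1-\lambda_0$. None of these choices depends on $E$.

Put $\lambda=\beta/(\sigma|E|)\le\lambda_0$. Colour $x\in\{0,\dots,p-1\}$ blue if $x\in S$ and $x/(\lambda p)\in E$, and red otherwise. The blue density tends to $\lambda\sigma|E|=\beta$.

Let $x_0,\dots,x_{m-1}\in[0,\lambda p]$ represent a blue progression with common difference $d$. Let $q$ be the least positive integer such that $qd$ is congruent to an integer $e$ with $|e|<(1-\lambda_0)p$. By Dirichlet's theorem, $q\le Q$. Each $x_{j+q}-x_j-e$ is a multiple of $p$ of absolute value less than $p$, so $x_{j+q}=x_j+e$.

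Suppose that a prime $\ell$ divides $q$. Then $\ell\nmid e$, since otherwise $(q/\ell)d\equiv e/\ell$ would contradict the minimality of $q$. So one of the integers $x_{iq}=x_0+ie$, $0\le i<M$, is divisible by $\ell^h$, although it is blue. This contradiction shows that $q=1$, which proves (a).

Since $m\ge M$, the integer $x_0+je$ lies in $S$ for every $j\in\Z$. Also $|e|\le p/(m-1)$, so for $-3\le j\le m+2$ we have
\[ -(1-\lambda_0)p<x_0+je<p. \]
If this integer is non-negative, (b) holds by the definition of the colouring. If it is negative, its representative in $[0,p)$ exceeds $\lambda p$, and both conditions in (b) fail.
\end{proof}

In particular, consider a word $u\bb^mv$ with $m\ge K_0$, where $u$ and $v$ have at most three letters each. If it does not occur in the colouring of $\R$ by such a set $E$, then it is avoidable at density $1-\beta$.

\subsection{Fractal construction for $\rr\rr\rr\bb^k$}

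This construction adapts Mandache's construction for $\rr^3\bb^{30000}$ in \cite{man}. In particular, the idea of placing red clusters along a geometric sequence of ratio $2/3$ is his. We need a version whose blue set is bounded and fills almost all of an interval.

Fix $0<\eta\le1/200$ and let $\rho_i=\frac14(\frac23)^i$ for $i\ge0$. The \emph{children} of $(0,1)$ are the closed intervals of radius $\eta\rho_i$ centred at $\rho_i$ and at $1-\rho_i$. They are disjoint and have total length $3\eta$. The children of any other open interval are defined by scaling.

We define \emph{collars} and \emph{blocks} recursively. The interval $(0,1)$ is a collar, and the children of a collar are blocks. The \emph{core} of a block is its closed middle three quarters. The rest of its interior consists of two open intervals, which are collars. Let $E$ be $(0,1)$ with all the cores removed, and colour $\R$ by $E$.

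We have $|E|\ge1-3\eta$, and $E$ is symmetric about $1/2$. The collars of generation $g$ have total length $(3\eta/4)^g$, and outside them $E$ has only countably many boundary points. So $E$ is Jordan measurable.

\begin{claim}\label{samechild}
If each term of a three-term progression lies in a child of a collar $I$, then all three lie in the same child.
\end{claim}

\begin{proof}
Scale so that $I=(0,1)$, and let the terms be $x<y<z$. All children lie in $(0,0.26)\cup(0.74,1)$. If $x$ and $z$ were on different sides, $y$ would lie in $(0.37,0.63)$. So, by symmetry, we may assume that $z,y,x$ lie in the children centred at $\rho_i,\rho_{i+a},\rho_{i+b}$, where $0\le a\le b$. From $x+z=2y$ we get
\[ \bigl|1+(\tfrac23)^b-2(\tfrac23)^a\bigr|\le4\eta\le\tfrac1{50}. \]
If $b>0$, the left side is at least $1/3$ when $a=0$, at least $1/27$ when $a=1$, and at least $1/9$ when $a\ge2$. Hence $a=b=0$.
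\end{proof}

\begin{claim}\label{nearend}
Let $e$ be the left endpoint of a collar $I$, and let $0<d\le\frac38\eta|I|$. Then $(e+3d,e+2d/\eta)$ contains a core of length at least $d$.
\end{claim}

\begin{proof}
The child centred at $e+\rho_i|I|$ has a core of length $\frac32\eta\rho_i|I|$. Take the largest $i$ for which this is at least $d$. Then $2d/(3\eta)\le\rho_i|I|<d/\eta$, and this child lies in the stated interval.
\end{proof}

\begin{lemma}\label{three}
If $k\ge43/\eta^2$, then $\rr\rr\rr\bb^k$ does not occur in the colouring by $E$.
\end{lemma}

\begin{proof}
Suppose that $x,x+d,x+2d$ are red and the next $k$ terms are blue. By symmetry we may take $d>0$. It suffices to find a core of length at least $d$ inside $(x+2d,x+(k+2)d]$, since such a core contains one of the blue terms.

Suppose first that one of the red terms lies outside $(0,1)$. The blue terms lie inside, so $x\le0<x+3d$ and $d<1/(k-1)$. Claim~\ref{nearend}, with $I=(0,1)$, supplies the core we need.

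Otherwise, Claim~\ref{samechild} shows that some block contains the three red terms. Let $C$ be the smallest such block, and note that $d\le|C|/2$. The endpoints of $C$ are blue, so each red term is in its core or in one of its two collars. They are not all in the same collar, by Claim~\ref{samechild} and the minimality of $C$. Nor can two be in one collar and the third in the other, since the core is longer than either collar. So one of them lies in the core of $C$.

If $d\le\frac3{64}\eta|C|$, let $e$ be the right endpoint of this core. Then $x\le e<x+3d$, because $x+3d$ is blue. Claim~\ref{nearend}, applied to the right collar of $C$, supplies the core we need.

If $d>\frac3{64}\eta|C|$, let $C'$ be the next child to the right of $C$ in the collar of which $C$ is a child. Then $|C'|\ge\frac23|C|$, so the core of $C'$ has length at least $|C|/2\ge d$. Moreover, $C$ and $C'$ lie together in an interval of length $2|C|/\eta<43d/\eta^2\le kd$. So the core of $C'$ will do.
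\end{proof}

\subsection{Fractal construction for $\rr\bb^m\rr\rr$}

Both $\rr\bb^m\rr$ and $\bb^m\rr\rr$ are findable, but we now show that they cannot be combined. The point is that an $\rr\bb^m\rr$-AP which crosses a blue interval has an almost determined common difference. We can therefore predict its next term and colour it blue.

Let $m\ge200$, and put $I=[0,m+1]$ and $H=[-5,m+6]$. The four \emph{satellites} of $I$ are the intervals, two on each side, consisting of the points whose distance from $I$ lies in $[0.9,2.5]$ or in $[3.5,4.5]$. For each satellite $J$, let $f_J$ be the increasing affine map taking $I$ onto $J$. Every point of $f_J(H)$ is at distance less than $0.1$ from $J$, so the four sets $f_J(H)$ are disjoint subsets of $H\setminus I$.

Let $E$ be the union of the images of $I$ under all finite compositions of the maps $f_J$, including the empty composition. Then $I\subset E\subset H$, the set $E$ is symmetric, and $E\cap f(H)=f(E)$ for each such composition $f$. The four contraction ratios have sum $5.2/(m+1)<1$, so $E$ is Jordan measurable.

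\begin{lemma}\label{onetwo}
The word $\rr\bb^m\rr\rr$ does not occur in the colouring by $E$.
\end{lemma}

\begin{proof}
Suppose that it occurs on $x_j=x_0+jd$, $0\le j\le m+2$. By symmetry we may take $d>0$. Let $f$ be the longest composition for which $f(H)$ contains all of $x_1,\dots,x_m$. These terms lie in $f(E)$, and the three red terms do not. So, after applying $f^{-1}$, we may assume that the blue terms are not all in one set $f_J(H)$.

If no blue term lies in $I$, then two consecutive blue terms lie in different sets $f_J(H)$, and so $d>0.8$. Each of the four sets then contains at most three terms, contradicting $m\ge200$. Hence some blue term lies in $I$. It follows that $x_0<0$ and $x_{m+1}>m+1$, so $d>1$. The blue terms lie in $H$, so $d\le(m+11)/(m-1)<1.1$.

Let $x_i=m+1+y$ be the first term to the right of $I$. Then $i\le m+1$ and $0<y\le d$. If $i=m+1$, then $x_i$ is red, so $y<0.9$. Thus $y+d\in(1,2)$ and $x_{m+2}$ is blue, a contradiction.

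If $i\le m$, then $x_i$ is blue, so $0.8<y<1.1$. The distances of the next three terms from $I$ lie in $(1.8,2.2)$, $(2.8,3.3)$ and $(3.8,4.4)$ respectively. These terms are therefore blue, red and blue. This forces $i+2=m+1$, and again $x_{m+2}$ is blue, a contradiction.
\end{proof}

After rescaling $H$ to $[0,1]$, this set has measure at least $(m+1)/(m+11)$.

\begin{proof}[Proof of Proposition~\ref{longrun}]
By taking the larger of the constants for $\alpha$ and $1-\alpha$, we may assume that the run is blue. Write the word as $u\bb^mv$, where the run is maximal and $m\ge K$. We apply Lemma~\ref{transfer} with $\beta=1-\alpha$, taking $K$ large in terms of $\beta$.

If $v$ is not empty, $\rr$ or $\rr\rr$, then it begins with $\rr\bb$, $\rr\rr\bb$ or $\rr\rr\rr$. The words $\bb^m\rr\bb$ and $\bb^m\rr\rr\bb$ do not occur in the colouring by $[0,1]$. The word $\bb^m\rr\rr\rr$ is excluded by Lemma~\ref{three}, with $\eta$ small in terms of $\beta$. So in all these cases the word is avoidable at density $\alpha$. The same applies to $u$, by reversal.

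We may therefore assume that each of $u,v$ is empty, $\rr$ or $\rr\rr$. As the word is not in $\W_n$, both are non-empty and one is $\rr\rr$. So $\rr\bb^m\rr\rr$ is a subword, and we use Lemma~\ref{onetwo}. Here $E$ depends on $m$, which is harmless because $K_0$ does not depend on $E$.
\end{proof}

\section{Constructions for the remaining words}\label{rest}

We will see that a long word which cannot be avoided must be periodic away from its ends. So we first show how to avoid periodic words.

\subsection{Periodic words}

We colour integers according to their $\ell$-adic valuation $v_\ell$. Such colourings are standard examples of Toeplitz words; see \cite{aff} for the study of words along arithmetic progressions.

\begin{lemma}\label{periodic}
Let $\ell$ be prime and $\alpha\in(0,1)$. Let $C\ge2$ be an integer such that $\theta=(\ell-1)/(\ell^C-1)$ is less than $\min(\alpha,1-\alpha)$, and put $M=\ell^{C+1}$. Then every non-constant word with period $\ell$ and length at least $9M^2$ is avoidable at density $\alpha$.
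\end{lemma}

\begin{proof}
Let $c$ be the colouring of the positive integers in which $x$ is red exactly when $C$ divides $v_\ell(x)+1$. Its red density is $\theta$.

We claim that if the colours of $y,y+e,\dots,y+(M-1)e$ under $c$ have period $\ell$, then they are all equal and $\ell\mid e$. This is clear if $v_\ell(y)<v_\ell(e)$. Otherwise, put $s=v_\ell(e)$. The numbers $(y+je)/\ell^s$, for $0\le j<M$, form a complete set of residues modulo $M$, so they include numbers of each valuation $1,\dots,C$. The corresponding indices $j$ are congruent modulo $\ell$, but the corresponding terms have both colours. This contradiction proves the claim.

Represent $\Z/p\Z$ by $\{1,\dots,p\}$. Use $c$ on $[1,\lambda p]$ and the opposite colouring on $(\lambda p,p]$, where $\lambda\theta+(1-\lambda)(1-\theta)=\alpha$. The red density tends to $\alpha$.

Suppose that a word $w$ of period $\ell$ and length at least $9M^2$ occurs with common difference $d$. Let $q$ be the least positive integer such that $qd$ is congruent to an integer $e$ with $|e|<p/(3M)$. Then $q\le3M$. The terms in positions $0,q,\dots,(3M-1)q$ travel less than once round $\Z/p\Z$, so they cross each of the two boundaries between our intervals at most once. Hence some $M$ consecutive ones form a progression of integers, with common difference $e$, inside one of the intervals.

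The colours of these $M$ terms have period $\ell$. By the claim, they are all equal and $\ell\mid e$. The minimality of $q$ now gives $\ell\nmid q$. So the positions of these terms meet every residue class modulo $\ell$, and $w$ is constant.
\end{proof}

\subsection{Proof there are no other long words}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $K=K(\alpha)$ be as in Proposition~\ref{longrun}. Put $\gamma=\min(\alpha,1-\alpha)$ and $Q=\lceil K/\gamma\rceil$. Suppose that $w$ has length $n$ and is not avoidable at density $\alpha$. We show that $w\in\W_n$ if $n$ is large.

For some $p$, the word $w$ occurs in the colouring whose red set is $[0,\alpha p)$. So there are $\xi,\theta\in\R/\Z$ such that $w_j=\rr$ exactly when $\xi+j\theta\in[0,\alpha)$. Choose $q\le Q$ with $\|q\theta\|<\gamma/K$. Along a residue class of positions modulo $q$, the point $\xi+j\theta$ moves in equal steps of size less than $\gamma/K$. Hence, in the corresponding subword, every maximal run other than the first and last has length at least $K$.

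If $w_j\ne w_{j+q}$ for some $j$ with $KQ\le j<n-KQ$, it follows that $\rr^K\bb^K$ is a subword of $w$. This is impossible, since $\rr^K\bb^K$ is avoidable at density $\alpha$ by Proposition~\ref{longrun}. So the word $w'$ obtained by deleting $KQ$ letters from each end of $w$ has period $q$.

Suppose that $w'$ is not constant. Let $t$ be the largest divisor of $q$ such that $w'$ is non-constant on some residue class of positions modulo $t$. Then $t<q$, so we may choose a prime $\ell\mid q/t$. As $w'$ is constant on each class modulo $\ell t$, its non-constant subword on a class modulo $t$ has period $\ell$. This subword has length at least $(n-2KQ)/Q-1$, and $\ell\le Q$. For $n$ large in terms of $\alpha$, Lemma~\ref{periodic} shows that it is avoidable at density $\alpha$, a contradiction.

So $w'$ is constant. Then $w$ has a run of length $K$, and Proposition~\ref{longrun} gives $w\in\W_n$.
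\end{proof}

\begin{proof}[Proof of Corollary~\ref{explicit}]
The words in $\W_n$ are findable by Theorem~\ref{main}(i). Lemma~\ref{periodic}, with $\ell=C=2$ and $\alpha=1/2$, shows that alternating words of length at least $576$ are not findable. By Lemma~\ref{shape}, it remains to consider $\rr^a\bb^b$ with $3\le a\le b$ and $a+b\ge30013$. Either $a\ge14$ or $b\ge30000$. So this word contains $\rr^{14}\bb^{14}$ or $\rr^3\bb^{30000}$, neither of which is findable \cite{man}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{many}]
Suppose that a long non-constant word $w$ of length $n$ cannot be avoided at the given densities. Fix a colour $i$ and merge all the others. The resulting word in two letters is not avoidable at density $\alpha_i$, since any colouring avoiding it could be refined to an $r$-colouring with the given densities. So it lies in $\W_n$.

Thus every colour is used at most twice or at least $n-2$ times. For $n>2r$, some colour, say blue, is used at least $n-2$ times, and forms a run of length $m\ge n-2$. Next to this run is a letter of another colour, say green.

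Take the colouring from Lemma~\ref{transfer} with $E=[0,1]$ and with $\beta$ the prescribed blue density. A non-blue term adjacent to a blue progression of length $m$ is represented by an integer outside $[0,\lambda p]$ and within $p/(m-1)$ of it. Give all non-blue residues of this kind a third colour. There are at most $2p/(m-1)+2$ of them, so for large $n$ we can colour the remaining non-blue points to obtain the prescribed densities. Then $w$ does not occur, a contradiction.
\end{proof}

We finish by recording what is not decided here. Up to symmetry, the only such words are the alternating words of length between $6$ and $575$, and the finitely many $\rr^a\bb^b$ with $a,b\ge3$ that are not excluded by Mandache's examples. One can also ask about progressions in which the colours of some terms are left unspecified. We do not know whether there are findable patterns of that kind with arbitrarily many terms of each colour.

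\end{document}
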